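\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Fn}{\widehat F_n}
\newcommand{\Sn}{\widehat S_n}
\newcommand{\toD}{\overset{\mathcal D}{\to}}
\newcommand{\toP}{\overset{\Prob}{\to}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of the limit theorems for\\ Kaplan-Meier V- and U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorems of Fern\'andez and Rivera for the Kaplan-Meier
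V-statistic $\theta(\Fn)=\iint K\,d\Fn\,d\Fn$, under their conditions and for arbitrary survival
and censoring distributions. One finite-sample moment bound serves both the degenerate and the
non-degenerate regime. It reduces the analysis of the quadratic term to product kernels, for which
the law of large numbers suffices. No limit theorem or tail bound for the Kaplan-Meier estimator is
assumed. The results for U-statistics follow from the same estimates.
\end{abstract}

\section{Introduction}

Let $F$ be the distribution of a lifetime and let $K:(0,\infty)^2\to\R$ be a measurable symmetric
kernel. Substituting the empirical distribution for $F$ in
$\theta(F)=\iint K(x,y)\,dF(x)\,dF(y)$ gives a V-statistic. Its error is asymptotically normal at
scale $n^{-1/2}$. If the linear part of the error vanishes, the right scale is $n^{-1}$ and the
limit is a weighted sum of centred $\chi^2$ variables plus a constant \cite{Serfling}. When the
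lifetimes are right-censored, one substitutes the Kaplan-Meier estimator $\Fn$ \cite{KM} instead.
The same two regimes appear, but they are harder to establish. The weights of $\Fn$ are dependent,
they grow in the right tail, and they need not add up to one.

For single integrals $\int f\,d\Fn$, Gill \cite{Gill80,Gill83} developed the martingale method,
Stute \cite{Stute95} proved a central limit theorem for general $f$, and Akritas \cite{Akritas}
weakened its assumptions with the help of the identities of Ritov and Wellner \cite{RW} and Efron
and Johnstone \cite{EJ}. For double integrals, Gijbels and Veraverbeke \cite{GV} treated truncated
kernels and Datta, Bandyopadhyay and Satten \cite{DBS} treated the non-degenerate regime. Bose and
Sen \cite{BS} covered both regimes under strong tail assumptions.

The closest work is that of Fern\'andez and Rivera \cite{FR}, who obtained both limits from just
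two integrability conditions each. Their proof takes five sections and three appendices, and we
know of no other proof at this level of generality. Two general methods offer shorter routes for
special kernels. The continuous mapping approach of Beutner and Z\"ahle \cite{BZ} needs $K$ to have
locally bounded variation. The Hilbert space approach of \cite{FR22} needs $K$ to be positive
definite, and leaves a tightness condition to be checked in each model.

In this paper we prove the theorems of \cite{FR} in three steps. First, we spread the mass that
$\Fn$ leaves unassigned over the unobserved tail, in proportion to $F$. The error of the completed
estimator is exactly a martingale integral. Second, we find one event of high probability on which
both the added mass and the variation of the martingale have deterministic bounds. This gives
moment inequalities valid for every $n$ and every kernel. Third, these inequalities show that the
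desired expansion is preserved under limits of kernels, so it only has to be checked for products
$g_1(x)g_2(y)$. Section~\ref{sec:comparison} says which ingredients come from earlier work and
which parts of the original proof are no longer needed.

\subsection{Notation}

We write $f_-(x)=f(x-)$ and $\Delta f=f-f_-$, and a ratio with denominator zero is read as zero.
For signed measures $L,L'$ we put $L(f)=\int f\,dL$,
$(L\otimes L')(h)=\iint h(x,y)\,dL(x)\,dL'(y)$ and $L^{\otimes2}=L\otimes L$. The symbol
$\|\cdot\|_\lambda$ is the norm of $L^2(\lambda)$ or of $L^2(\lambda\otimes\lambda)$, according to
the number of variables.

\subsubsection{Right-censored data}

The lifetimes $T_i\sim F$ in $(0,\infty)$ and the censoring times $C_i\sim G$ in $(0,\infty]$ are
all independent. Both distributions are arbitrary and may have common atoms. We observe
$Z_i=(X_i,\Delta_i)$ for $i\le n$, where $X_i=\min(T_i,C_i)$ and $\Delta_i=\ind_{\{T_i\le C_i\}}$.
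Let $S=1-F$, $d\Lambda=dF/S_-$, and let $H$ be the distribution of $X_i$. Put
\[
q=1-G_-,\qquad p=1-H_-=qS_-,\qquad I=\{x>0:p(x)>0\},\qquad \tau=\sup I .
\]
The largest observation $\tau_n=\max_{i\le n}X_i$ lies in $I$ almost surely. The data say nothing
about $F$ outside $I$, so \emph{all test functions are set to zero off $I$, and all kernels are set
to zero off $I^2$}. We use two measures on $I$,
\[
d\mu=\frac{dF}{q},\qquad d\nu=\frac{S}{p}\,dF=\frac{S}{S_-}\,d\mu .
\]
Both are finite on $(0,t]$ for every $t\in I$.

\subsubsection{Counting processes and the Kaplan-Meier estimator}

Let $N_i(t)=\Delta_i\ind_{\{X_i\le t\}}$, $Y_i(t)=\ind_{\{X_i\ge t\}}$ and
$dM_i=dN_i-Y_i\,d\Lambda$, and let $N,Y,M$ be their sums over $i\le n$. In the filtration
$(\mathcal F_t)$ of the data observed up to time $t$, the processes $M_i$ and $M$ are martingales
with predictable variations \cite{FH,Gill80}
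\begin{equation}\label{eq:bracket}
d\langle M_i\rangle=Y_i\frac{S}{S_-^2}\,dF,\qquad d\langle M\rangle=Y\frac{S}{S_-^2}\,dF .
\end{equation}
The Kaplan-Meier estimator $\Fn=1-\Sn$ is defined by $\Fn(0)=0$ and
$d\Fn(x)=\Sn(x-)\,dN(x)/Y(x)$. It gives the weight $w_i=\Delta_i\Sn(X_i-)/Y(X_i)$ to the $i$-th
observation.

\subsubsection{The forward operator}

For $f\in L^1(F)$ define, following \cite{EJ,RW},
\[
(Rf)(x)=\frac1{S(x)}\int_{(x,\infty)}f\,dF,\qquad Af=f-Rf .
\]
For a kernel, a subscript on $A$ or $R$ indicates the variable on which the operator acts.

\section{Main Results}

Throughout, $K\in L^2(F\otimes F)$, as each of the conditions below implies. Let
$\theta(F;\tau)=\iint_{I^2}K\,dF\,dF$ and $\phi(x)=\int_IK(x,y)\,dF(y)$. Then
\begin{equation}\label{eq:alphabeta}
\theta(\Fn)-\theta(F;\tau)=2\alpha+\beta,\qquad
\alpha=(\Fn-F)(\phi),\qquad \beta=(\Fn-F)^{\otimes2}(K).
\end{equation}
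Put $K'=A_1A_2K$. This kernel is symmetric. It is defined unless $x$ or $y$ lies in a fixed
$F$-null set, and there we set it to zero. The conditions are those of \cite{FR}.

\begin{condition}[non-degenerate case]\label{cond:nondeg}\leavevmode
\begin{enumerate}
\item[i)] $\iint K(x,y)^2\,q(x)^{-1}\,dF(x)\,dF(y)<\infty$,
\item[ii)] $\int |K'(x,x)|\sqrt{S(x-)/q(x)}\,dF(x)<\infty$.
\end{enumerate}
\end{condition}

\begin{condition}[degenerate case]\label{cond:deg}\leavevmode
\begin{enumerate}
\item[i)] $\iint K(x,y)^2\,d\mu(x)\,d\mu(y)<\infty$,
\item[ii)] $\int|K'(x,x)|\,d\nu(x)<\infty$.
\end{enumerate}
\end{condition}

\subsection{Results for Kaplan-Meier V-statistics}

The next four statements are the results of \cite[Section 2.1]{FR}. When $F(I)<1$, recall that the
centring is $\theta(F;\tau)$ and that the integrals in $A\phi$ and $K'$ run over $I$ only.

\begin{theorem}\label{thm:nondeg}
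Assume Condition~\ref{cond:nondeg}. Then $\sigma^2=\int(A\phi)^2\,d\nu$ is finite,
$\sqrt n\,\alpha\toD N(0,\sigma^2)$ and $\sqrt n\,\beta\toP0$. Consequently,
\[
\sqrt n\,\bigl(\theta(\Fn)-\theta(F;\tau)\bigr)\toD N(0,4\sigma^2).
\]
\end{theorem}

The martingale $M_i$ is a function of $Z_i$, so we may define a kernel on the observations by
\[
J(Z_i,Z_j)=\iint\frac{K'(x,y)}{q(x)q(y)}\,dM_i(x)\,dM_j(y).
\]

\begin{theorem}\label{thm:deg}
Assume Condition~\ref{cond:deg}. Then
\[
n\beta\toD\int K'(x,x)\,d\nu(x)+\Psi,\qquad \Psi=\sum_{k\ge1}\lambda_k(\xi_k^2-1).
\]
Here the $\xi_k$ are independent standard normal variables, and the $\lambda_k$ are the eigenvalues
of the operator $f\mapsto\E[J(\cdot,Z_1)f(Z_1)]$ on $L^2$ of the law of $Z_1$. Moreover, $\E\Psi=0$
and $\E\Psi^2=2\iint K'(x,y)^2\,d\nu(x)\,d\nu(y)<\infty$.
\end{theorem}

\begin{corollary}\label{cor:deg}
Assume Condition~\ref{cond:deg}, and suppose that $\alpha=0$ a.s.\ for all large $n$. This holds if
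$\phi=0$ $F$-a.e., or if $\phi$ is $F$-a.e.\ constant on $I$ and $\Fn(I)=F(I)$ a.s.\ for all large
$n$. Then $n(\theta(\Fn)-\theta(F;\tau))$ has the limit given in Theorem~\ref{thm:deg}.
\end{corollary}

\begin{theorem}\label{thm:rep}
Assume Condition~\ref{cond:deg}. Then
\[
\beta=\frac1{n^2}\sum_{i=1}^n\sum_{j=1}^nJ(Z_i,Z_j)+o_p(n^{-1}).
\]
\end{theorem}

\subsection{Kaplan-Meier U-statistics}

Let $\theta_U(\Fn)=\sum_{i\ne j}w_iw_jK(X_i,X_j)/\sum_{i\ne j}w_iw_j$. The results of
\cite[Section 2.2]{FR} are collected in the next corollary, which we prove in
Appendix~\ref{app:U}.

\begin{corollary}\label{cor:U}
Suppose that $F(I)>0$ and $\theta(F;\tau)=0$, and write $k(x)=K(x,x)$.
\begin{enumerate}
\item[i)] If Condition~\ref{cond:nondeg} holds and $\int|k|\sqrt{S_-/q}\,dF<\infty$, then
$\sqrt n\,\theta_U(\Fn)\toD N(0,4\sigma^2/F(I)^4)$.
\item[ii)] If the hypotheses of Corollary~\ref{cor:deg} hold and $k\in L^1(\mu)$, then
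\[
n\,\theta_U(\Fn)\toD F(I)^{-2}\Bigl(\int K'(x,x)\,d\nu(x)-\int k\,d\mu+\Psi\Bigr).
\]
\end{enumerate}
\end{corollary}

\subsection{Comparison with related works}\label{sec:comparison}

From \cite{FR} we keep the decomposition \eqref{eq:alphabeta}, the passage to a double martingale
integral of $K'$, its splitting along the diagonal, and the use of the Cauchy-Schwarz inequality
beyond $\tau_n$. Lemma~\ref{lem:identity} is a rearrangement of the Duhamel representation
\cite{Gill80,FR}. Lemma~\ref{lem:contraction} rests on the variance identity of \cite{EJ}; weighted
versions with larger constants appear in \cite[Appendix A]{FR}. Linear bounds like those of
Section~\ref{sec:event} are classical \cite{SW78,Gill80,Gill83,Yang}, and the supermartingale with
denominator one plus a binomial count is a device familiar from multiple testing \cite{BC}.
Approximation by product kernels is a classical way of treating uncensored V-statistics
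\cite{Filippova,DM}.

The simplification comes from proving bounds that are uniform in the kernel and in $n$. In
\cite{FR} the kernel is fixed, and each remainder is shown to vanish by its own argument, usually
through a compensator and Lenglart's inequality. There are three lemmas for the region beyond
$\tau_n$, one for replacing a random version of $A$ by $A$, and four for the diagonal and
off-diagonal parts at the two scalings. Here Lemma~\ref{lem:bounds} and one density argument do the
work of all eight. We need neither the random operator, nor a two-parameter predictable
$\sigma$-algebra, nor Lenglart's inequality. We also do without results that \cite{FR} imports:
the central limit theorem of \cite{Akritas}, the uniform consistency theorem of \cite{StuteWang},
and the tail bounds of \cite{Gill80,Gill83,Yang}.

The density argument also settles a point of rigour. In \cite{FR}, Theorem~\ref{thm:deg} is deduced
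from Theorem~\ref{thm:rep} by the classical theorem on V-statistics, which assumes
$\E|J(Z_1,Z_1)|<\infty$. The following example shows that Condition~\ref{cond:deg} does not imply
this. Our proof does not need it, so the theorem is true as stated.

\begin{example}
Take $S(x)=e^{-x}$ and no censoring, so that $\mu=\nu=F$. With $b(z)=(\sin z)/(1+z)$, let
\[
K(x,y)=e^{z}\bigl(b(z)-b'(z)\bigr)\quad\text{for }x\ne y,\ z=\min(x,y),
\qquad K(x,x)=-2e^xb'(x).
\]
Then $\|K\|_\mu^2=2\int_0^\infty(b-b')^2\,dz<\infty$. At the point $(x,x)$ we have
$R_1K=R_2K=e^x(b-b')(x)$ and $R_1R_2K=2e^xb(x)$. Hence $K'(x,x)=0$, and Condition~\ref{cond:deg}
holds. Lemma~\ref{lem:identity} with $n=1$ gives $J(Z_1,Z_1)=K(T_1,T_1)-2\phi(T_1)+\theta(F)$. This
is not integrable, because $\E|K(T_1,T_1)|=2\int_0^\infty|b'|\,dz=\infty$.
\end{example}

\section{Conclusions and Final Remarks}

The proof gives slightly more than the statements above. Inequality \eqref{eq:master} below bounds
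$\beta$ at every sample size, with constants that do not depend on $F$, $G$ or $K$. Also,
Condition~\ref{cond:nondeg}.i is used only through two of its consequences,
\[
\int\frac{\phi^2}{q}\,dF<\infty\qquad\text{and}\qquad
\iint\frac{K(x,y)^2}{\sqrt{q(x)q(y)}}\,dF(x)\,dF(y)<\infty,
\]
so these may replace it in Theorem~\ref{thm:nondeg}.

\section{Proofs I: Road Map}

We state four lemmas and deduce the theorems from them. The lemmas are proved in
Sections~\ref{sec:prelim}--\ref{sec:double}. Apart from \eqref{eq:bracket}, and the law of large
numbers and central limit theorem for i.i.d.\ variables, we use three textbook facts.

\begin{enumerate}
\item[(F1)] \emph{Isometry} \cite[Section I.4]{JS}. Let $L$ be a locally square-integrable
martingale of finite variation and let $a$ be predictable. Then
$\E\sum_x|a(x)|(\Delta L(x))^2=\E\int|a|\,d\langle L\rangle$. If $\E\int a^2\,d\langle L\rangle$ is
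finite, it is the variance of the centred variable $\int a\,dL$.
\item[(F2)] \emph{Ville's inequality} \cite{Ville}. A non-negative right-continuous supermartingale
started at $1$ ever exceeds $c$ with probability at most $1/c$.
\item[(F3)] \emph{Degenerate U-statistics of i.i.d.\ data} \cite[Section 5.5.2]{Serfling}. If $J$
is symmetric, $\E J(Z_1,Z_2)^2<\infty$ and $\E[J(Z_1,Z_2)\mid Z_2]=0$, then
$n^{-1}\sum_{i\ne j}J(Z_i,Z_j)\toD\sum_k\lambda_k(\xi_k^2-1)$. The $\lambda_k$ are the eigenvalues
of the integral operator of $J$, and $\sum_k\lambda_k^2=\E J(Z_1,Z_2)^2$.
\end{enumerate}

\subsection{Treatment of \texorpdfstring{$\alpha$ and $\beta$}{alpha and beta}}

Define martingales on $I$ by
\[
dW(x)=\sqrt n\,\frac{\Sn(x-)}{Y(x)}\,dM(x),\qquad dV_i=\frac{dM_i}{q},\qquad
V=\frac1{\sqrt n}\sum_{i=1}^nV_i .
\]
The estimator $\Fn$ leaves the mass $\Sn(\tau_n)$ unassigned. We spread it over $(\tau_n,\infty)$
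in proportion to $F$. After scaling, this gives the measures
\[
\rho(f)=\sqrt n\,\Sn(\tau_n)\,(Rf)(\tau_n),\qquad D=\sqrt n\,(\Fn-F)+\rho .
\]

\begin{lemma}\label{lem:identity}
Almost surely, $D(f)=W(Af)$ for all $f\in L^1(F)$, and $D^{\otimes2}(K)=W^{\otimes2}(K')$.
\end{lemma}

Since $\sqrt n(\Fn-F)=D-\rho$ and $K$ is symmetric, it follows that
\begin{equation}\label{eq:exact}
\sqrt n\,\alpha=W(A\phi)-\rho(\phi),\qquad
n\beta=W^{\otimes2}(K')-\mathcal E,\qquad
\mathcal E=\bigl(\rho\otimes(2D-\rho)\bigr)(K).
\end{equation}
To bound these terms at both scalings at once, we use the truncated measures
\[
d\mu_n=\min(1,nq)\,d\mu,\qquad d\nu_n=\min(1,np)\,d\nu,
\]
and the seminorm $\tn h_\lambda=2\|h\|_\lambda+\int|h(x,x)|\,d\lambda(x)$.

\begin{lemma}\label{lem:contraction}
For $f\in L^2(F)$ we have $\|Af\|_\nu\le\|f\|_\mu$, and $\|K'\|_\nu\le\|K\|_\mu$. The same holds
with $(\nu_n,\mu_n)$ in place of $(\nu,\mu)$.
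\end{lemma}

\begin{lemma}\label{lem:bounds}
Fix $c\ge1$, and put $\kappa=2c^3$ and $B_n=\{x\in I:np(x)\le c\}$. There is an event
$\Omega_{n,c}$ of probability at least $1-3/c$ such that, with
$\E_c[\,\cdot\,]=\E[\,\cdot\,\ind_{\Omega_{n,c}}]$, the following bounds hold for all deterministic
$f,g,h,K$ that make their right-hand sides finite.
\begin{enumerate}
\item[i)] For $(L,\lambda)=(W,\nu_n)$ and for $(L,\lambda)=(V,\nu)$,
\[
\E_c\,L(g)^2\le\kappa\|g\|_\lambda^2,\qquad \E_c|L^{\otimes2}(h)|\le\kappa\,\tn h_\lambda .
\]
\item[ii)] $\E_c\,\rho(f)^2\le\kappa\|f\ind_{B_n}\|_{\mu_n}^2$ and
$\E_c|\mathcal E|\le3\kappa\|K\ind_{B_n\times I}\|_{\mu_n}$.
\end{enumerate}
\end{lemma}

A sequence whose absolute value, or square, has $\E_c$-expectation tending to zero for every $c$ is
$o_p(1)$. Note also that $B_n\downarrow\emptyset$, because $p>0$ on $I$. For the last lemma, put
\[
U_n(h)=\frac1n\sum_{i\ne j}(V_i\otimes V_j)(h).
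\]

\begin{lemma}\label{lem:expansion}
Let $\|g\|_\nu<\infty$ and $\tn h_\nu<\infty$.
\begin{enumerate}
\item[i)] $V_i(g)$ is centred with variance $\|g\|_\nu^2$. For $i\ne j$, the variable
$(V_i\otimes V_j)(h)$ has second moment $\|h\|_\nu^2$, and is centred given $Z_i$ and given $Z_j$.
\item[ii)] $W(g)=V(g)+o_p(1)$.
\item[iii)] For $L=W$ and for $L=V$, we have
$L^{\otimes2}(h)=U_n(h)+\int h(x,x)\,d\nu(x)+o_p(1)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:nondeg}}

Condition~\ref{cond:nondeg}.i and Cauchy-Schwarz give $\phi\in L^2(\mu)$, so
$\sigma\le\|\phi\|_\mu<\infty$ by Lemma~\ref{lem:contraction}. By Lemma~\ref{lem:bounds}.ii and
dominated convergence, $\rho(\phi)=o_p(1)$. Now \eqref{eq:exact} and
Lemma~\ref{lem:expansion}.ii give $\sqrt n\,\alpha=V(A\phi)+o_p(1)$, which tends to $N(0,\sigma^2)$
by the i.i.d.\ central limit theorem.

For $\beta$, Equation~\eqref{eq:exact} and Lemmas~\ref{lem:contraction} and~\ref{lem:bounds} give
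\begin{equation}\label{eq:master}
\E_c|n\beta|\le\kappa\Bigl(5\|K\|_{\mu_n}+\int|K'(x,x)|\,d\nu_n(x)\Bigr).
\end{equation}
For $u>0$, the quantity $n^{-1/2}\min(1,nu)$ is at most $\sqrt u$ and tends to zero. By dominated
convergence, the right-hand side of \eqref{eq:master} is therefore $o(\sqrt n)$ provided that
\[
\iint\frac{K(x,y)^2}{\sqrt{q(x)q(y)}}\,dF(x)\,dF(y)<\infty
\qquad\text{and}\qquad
\int|K'(x,x)|\sqrt{p(x)}\,d\nu(x)<\infty .
\]
The first follows from Condition~\ref{cond:nondeg}.i, the symmetry of $K$ and
$2/\sqrt{q(x)q(y)}\le1/q(x)+1/q(y)$. The second follows from Condition~\ref{cond:nondeg}.ii, since
$\sqrt p\,d\nu\le\sqrt{S_-/q}\,dF$. Hence $\sqrt n\,\beta\toP0$. \qed

\subsection{Proof of Theorems~\ref{thm:deg} and~\ref{thm:rep}}

Condition~\ref{cond:deg} and Lemma~\ref{lem:contraction} give $\tn{K'}_\nu<\infty$. By
Lemma~\ref{lem:bounds}.ii and dominated convergence, $\mathcal E=o_p(1)$. Apply
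Lemma~\ref{lem:expansion}.iii to \eqref{eq:exact}, first with $L=W$ and then with $L=V$:
\[
n\beta=U_n(K')+\int K'(x,x)\,d\nu(x)+o_p(1)=V^{\otimes2}(K')+o_p(1).
\]
Since $J(Z_i,Z_j)=(V_i\otimes V_j)(K')$, the last expression gives Theorem~\ref{thm:rep}. By
Lemma~\ref{lem:expansion}.i, (F3) applies to $J$. It gives $U_n(K')\toD\Psi$, with $\E\Psi=0$ and
$\E\Psi^2=2\sum_k\lambda_k^2=2\|K'\|_\nu^2$. This proves Theorem~\ref{thm:deg}, and
Corollary~\ref{cor:deg} follows from \eqref{eq:alphabeta}. \qed

\section{Proofs II: Preliminary Results}\label{sec:prelim}

All our integrals are pathwise and almost surely converge absolutely, so Fubini's theorem applies
to them. Indeed, on $(0,\tau_n]$ the functions $q$ and $S_-$ and the non-zero values of $S$ are
bounded away from zero. If $S(x)=0$ for some $x\in I$, then everyone at risk at $x$ fails at $x$,
so $\Delta M_i(x)=0$. Thus $|dW|$ and $|dV_i|$ are at most a random multiple of $S\,(dN+dF)$, while
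$|dD|$ and $d\rho$ are at most a random multiple of $dN+dF$. The atoms of $N$ are among the $T_i$,
so a real-valued kernel in $L^1(F\otimes F)$ is a.s.\ integrable for $(N+F)^{\otimes2}$. This
covers $K$, and it covers $S(x)S(y)h(x,y)$ whenever $\|h\|_{\nu_n}<\infty$, because
$d\nu_n\ge S\,dF$.

\subsection{Forward operator}

Let $f\in L^1(F)$ and $r=Rf$. The function $r$ has bounded variation on $[0,t]$ for $t\in I$, and
$r(0)=F(f)$. From $-f\,dF=d(Sr)=S_-\,dr-r\,dF$ we obtain, on $I$,
\begin{equation}\label{eq:dr}
dr=-Af\,d\Lambda,\qquad\text{and hence}\qquad
r_-=r+Af\,\Delta\Lambda=f-\frac{S}{S_-}Af .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
On $(0,\tau_n]$, the product rule and \eqref{eq:dr} give
\[
f\,d\Fn+d(\Sn r)=(f-r)\,d\Fn+(\Sn)_-\,dr
=Af\,(\Sn)_-\Bigl(\frac{dN}{Y}-d\Lambda\Bigr)=\frac{Af}{\sqrt n}\,dW .
\]
Integrating over $(0,\tau_n]$ yields $\Fn(f)+\Sn(\tau_n)r(\tau_n)-F(f)=n^{-1/2}W(Af)$, which is the
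first claim. The second follows by applying the first in each variable in turn.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
By \eqref{eq:dr},
\[
d(Sr^2)=r_-\,d(Sr)+Sr\,dr=-f^2\,dF+(Af)^2\frac{S}{S_-}\,dF .
\]
Integrate over $(0,t]$, use $S(t)r(t)^2\le\int_{(t,\infty)}f^2\,dF$, and let $(0,t]$ exhaust $I$.
This proves the case $w=1$ of
\begin{equation}\label{eq:hardy}
\int(Af)^2\,w\,\frac{S}{S_-}\,dF\le\int f^2\,w\,dF .
\end{equation}
Now let $w\ge0$ be non-decreasing on $I$. On $\{w>s\}$ we have $Af=A(f\ind_{\{w>s\}})$. Applying
the case $w=1$ to $f\ind_{\{w>s\}}$ and integrating over $s>0$ therefore proves \eqref{eq:hardy}
for this $w$. Take $w=1/q$ for $(\nu,\mu)$. Take $w=\min(1/q,n)$, and use $p\le q$, for
$(\nu_n,\mu_n)$. For $K'$, apply the result in each variable in turn.
\end{proof}

\subsection{The event \texorpdfstring{$\Omega_{n,c}$}{Omega}}\label{sec:event}

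Write $Y(t+)=\#\{i:X_i>t\}$, and consider for $0\le t<\tau$ the three processes
\[
\frac{\Sn(t\wedge\tau_n)}{S(t\wedge\tau_n)},\qquad
\frac{Y(t+)}{n(1-H(t))},\qquad
\frac{(n+1)(1-H(t))}{Y(t+)+1}.
\]
Each is a non-negative supermartingale started at $1$. By the product rule, the first equals
$1-\int_{(0,t]}(\Sn)_-(SY)^{-1}\,dM$. For the other two, let $s<t$. Given $\mathcal F_s$, the count
$Y(t+)$ is binomial with parameters $m=Y(s+)$ and $\pi=(1-H(t))/(1-H(s))$, so
\[
\E[Y(t+)\mid\mathcal F_s]=m\pi,\qquad
\E\Bigl[\frac1{Y(t+)+1}\Bigm|\mathcal F_s\Bigr]
=\frac{1-(1-\pi)^{m+1}}{(m+1)\pi}\le\frac1{(m+1)\pi}.
\]
Let $\Omega_{n,c}$ be the event that none of the three processes exceeds $c$. By (F2), its
probability is at least $1-3/c$.

By \eqref{eq:bracket}, we have $d\langle V\rangle=v_V\,d\nu$ and $d\langle W\rangle=v_W\,d\nu$,
with predictable densities
\begin{equation}\label{eq:densities}
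v_V=\frac{Y}{np},\qquad v_W=\Bigl(\frac{(\Sn)_-}{S_-}\Bigr)^2\frac{np}{Y}.
\end{equation}
Both vanish beyond $\tau_n$. On $(0,\tau_n]$ we have $Y\ge1$, and on $\Omega_{n,c}$ taking left
limits gives $(\Sn)_-\le cS_-$, $Y\le cnp$ and $np\le c(Y+1)\le2cY$ there. Hence
\begin{equation}\label{eq:domination}
v_V\le\kappa\qquad\text{and}\qquad v_W\le c^2\min(2c,np)\le\kappa\min(1,np)
\qquad\text{on }\Omega_{n,c}.
\end{equation}

\section{Proofs III: Moment Bounds}

\subsection{Interior region: proof of Lemma~\ref{lem:bounds}.i}

By \eqref{eq:domination}, in both cases $d\langle L\rangle=v\,d\lambda$, where $v$ is predictable
and $v\le\kappa$ on $\Omega_{n,c}$. We use nothing else about $L$. Put
$d\tilde L=\ind_{\{v\le\kappa\}}\,dL$. Then $\tilde L=L$ on $\Omega_{n,c}$, and
$d\langle\tilde L\rangle\le\min(v,\kappa)\,d\lambda$ everywhere. By (F1),
\begin{equation}\label{eq:single}
\E_c\,L(g)^2\le\E\,\tilde L(g)^2\le\int g^2\,\E[\min(v,\kappa)]\,d\lambda
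\le\kappa\|g\|_\lambda^2 .
\end{equation}

Split $\tilde L^{\otimes2}(h)$ into the parts $x=y$, $x<y$ and $x>y$. The first is
$\sum_xh(x,x)(\Delta\tilde L(x))^2$, whose expected absolute value is at most
$\kappa\int|h(x,x)|\,d\lambda$ by (F1). The second is $\int u\,d\tilde L$, where
\[
u(y)=\int_{(0,y)}h(x,y)\,d\tilde L(x),
\]
taken to be zero where the integral diverges. If $h$ is the indicator of a rectangle, $u$ is a
deterministic function times a left-continuous adapted process, so it is predictable. The monotone
class theorem and truncation extend predictability to all $h$. By (F1), and then
\eqref{eq:single} for each fixed $y$,
\[
\E\Bigl(\int u\,d\tilde L\Bigr)^2\le\kappa\int\E[u(y)^2]\,d\lambda(y)
\le\kappa^2\|h\|_\lambda^2 .
\]
The third part is the second with $h(y,x)$ in place of $h(x,y)$. Adding the three bounds gives
$\E_c|L^{\otimes2}(h)|\le\kappa\,\tn h_\lambda$. \qed

\subsection{Exterior region: proof of Lemma~\ref{lem:bounds}.ii}

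Work on $\Omega_{n,c}$. If $\tau_n<\tau$, the first and third processes of
Section~\ref{sec:event} at $t=\tau_n$ give $\Sn(\tau_n)\le cS(\tau_n)$ and $n(1-H(\tau_n))\le c$.
In particular, $I\cap(\tau_n,\infty)\subseteq B_n$. Since $n\,dF=\max(nq,1)\,d\mu_n$ on $I$ and
$\int_{(\tau_n,\infty)}q\,dF\le1-H(\tau_n)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:rho}
\rho(f)^2\le c^2n\Bigl(\int_{(\tau_n,\infty)}|f|\,dF\Bigr)^2
\le c^2\|f\ind_{B_n}\|_{\mu_n}^2\int_{(\tau_n,\infty)}(nq+1)\,dF
\le\kappa\|f\ind_{B_n}\|_{\mu_n}^2 .
\end{equation}
If $\tau_n=\tau$, then $\rho(f)=0$. This proves the first bound.

That bound is pathwise and holds for all $f$ at once. It therefore applies to the random function
$\psi(x)=(2D-\rho)(K(x,\cdot))$, for which $\mathcal E=\rho(\psi)$. For deterministic $f$,
Lemmas~\ref{lem:identity}, \ref{lem:contraction} and~\ref{lem:bounds}.i, together with
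\eqref{eq:rho}, give
\begin{equation}\label{eq:Drho}
\E_c\,D(f)^2\le\kappa\|f\|_{\mu_n}^2,\qquad \E_c\,\rho(f)^2\le\kappa\|f\|_{\mu_n}^2 .
\end{equation}
Thus $\E_c\,\psi(x)^2\le9\kappa\|K(x,\cdot)\|_{\mu_n}^2$ for $F$-a.e.\ $x$, and
\[
\E_c\,\mathcal E^2\le\kappa\int_{B_n}\E_c\,\psi(x)^2\,d\mu_n(x)
\le9\kappa^2\|K\ind_{B_n\times I}\|_{\mu_n}^2 .
\]
The second bound follows by taking square roots. \qed

\section{Proofs IV: Double Stochastic Integral}\label{sec:double}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
i) Since $\E Y_i=p$, Equation~\eqref{eq:bracket} gives
$\E\int g^2\,d\langle V_i\rangle=\|g\|_\nu^2$, and the first claim follows from (F1). For $i\ne j$,
we have $(V_i\otimes V_j)(h)=V_i(\gamma)$, where $\gamma(x)=V_j(h(x,\cdot))$ depends only on $Z_j$
and satisfies $\E\|\gamma\|_\nu^2=\|h\|_\nu^2$. Apply the first claim conditionally on $Z_j$, and
then exchange the roles of $i$ and $j$.

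ii) Fix $x\in I$. Taking $f=\ind_{(0,x)}\in L^2(\mu)$ in \eqref{eq:Drho} shows that
$\Sn(x-)\toP S(x-)$. Also $Y(x)/n\to p(x)>0$ almost surely. So $v_V(x)$ and $v_W(x)$ tend to $1$ in
probability, by \eqref{eq:densities}. Both $V$ and $W$ are integrals of non-negative processes
against $M$, so $d\langle W-V\rangle=v\,d\nu$ with $v=(\sqrt{v_W}-\sqrt{v_V})^2$. This density is
at most $\kappa$ on $\Omega_{n,c}$, and tends to zero in probability at each $x$. By
\eqref{eq:single} with $L=W-V$ and dominated convergence, $\E_c\,(W(g)-V(g))^2\to0$.

iii) Put $\Gamma_n(h)=L^{\otimes2}(h)-U_n(h)-\int h(x,x)\,d\nu(x)$, which is linear in $h$. By
part i), terms of $U_n(h)$ with different index sets $\{i,j\}$ are orthogonal, so
$\E\,U_n(h)^2\le2\|h\|_\nu^2$. Together with Lemma~\ref{lem:bounds}.i and $\nu_n\le\nu$, this gives
\begin{equation}\label{eq:continuity}
\E_c|\Gamma_n(h)|\le(\kappa+1)\,\tn h_\nu\qquad\text{for every }n.
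\end{equation}

Suppose first that $h(x,y)=g_1(x)g_2(y)$ with $g_1,g_2\in L^2(\nu)$. By parts i) and ii),
\[
L^{\otimes2}(h)=L(g_1)L(g_2)=V(g_1)V(g_2)+o_p(1)
=U_n(h)+\frac1n\sum_{i=1}^nV_i(g_1)V_i(g_2)+o_p(1).
\]
By the law of large numbers and polarisation in part i), the average tends to $\int g_1g_2\,d\nu$.
Hence $\Gamma_n(h_0)\toP0$ for every finite sum $h_0$ of such products.

These sums are dense for $\tn\cdot_\nu$. Indeed, by dominated convergence it suffices to
approximate a bounded $h$ supported in $(0,t]^2$, with $t\in I$. On this square, $\tn\cdot_\nu$ is
at most a constant times the norm of $L^2(\eta)$, where the finite measure $\eta$ is
$\nu\otimes\nu$ plus the image of $\nu$ under $x\mapsto(x,x)$. Linear combinations of indicators of
rectangles are dense in $L^2(\eta)$, as they are for any finite Borel measure on the square.

Finally, by \eqref{eq:continuity} and Markov's inequality, for every $\varepsilon>0$,
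\[
\limsup_{n\to\infty}\Prob\bigl(|\Gamma_n(h)|>2\varepsilon\bigr)
\le\frac3c+\frac{\kappa+1}{\varepsilon}\,\tn{h-h_0}_\nu .
\]
Let $h_0\to h$, and then $c\to\infty$.
\end{proof}

\appendix

\section{Proof of Corollary~\ref{cor:U}}\label{app:U}

Put $Q_n(f)=n\sum_iw_i^2f(X_i)$, so that
\[
\theta_U(\Fn)=\frac{\theta(\Fn)-Q_n(k)/n}{\Fn(I)^2-Q_n(\ind_I)/n}.
\]
The random measures $dQ_n=n(\Sn)_-^2Y^{-2}\,dN$ and $dQ_n^0=dN/(nq^2)$ have compensators
$v_W\,d\mu$ and $v_V\,d\mu$. Insert the predictable indicator of the set of times at which the
bounds \eqref{eq:domination} hold, and take expectations. This gives
\begin{align}
\E_c|Q_n(f)|&\le\kappa\int|f|\min(1,np)\,d\mu,\label{eq:Q1}\\
\E_c|Q_n(f)-Q_n^0(f)|&\le\int|f|\,\E[\min(|v_W-v_V|,\kappa)]\,d\mu.\label{eq:Q2}
\end{align}
By dominated convergence, $\mu_n(I)/n\to0$. Taking $f=\ind_I$ in \eqref{eq:Drho} and \eqref{eq:Q1}
then shows that the denominator of $\theta_U(\Fn)$ tends to $F(I)^2$ in probability.

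In case i), $\int|k|\sqrt p\,d\mu<\infty$. So \eqref{eq:Q1} gives $Q_n(k)=o_p(\sqrt n)$, by the
argument that follows \eqref{eq:master}, and Theorem~\ref{thm:nondeg} gives the result.

In case ii), the right-hand side of \eqref{eq:Q2} with $f=k$ tends to zero, since $v_V$ and $v_W$
tend to $1$ in probability at each point. By the law of large numbers,
$Q_n^0(k)=n^{-1}\sum_i\Delta_ik(X_i)/q(X_i)^2\to\int k\,d\mu$. Thus $Q_n(k)\toP\int k\,d\mu$, and
Corollary~\ref{cor:deg} gives the result. \qed

\end{document}
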